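\documentclass[11pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{result}{Result}
\renewcommand{\theresult}{\Alph{result}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cle}{\mathrm{CLE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cro}{\mathrm{crs}}
\newcommand{\lop}{\mathrm{loop}}
\newcommand{\good}{\mathrm{smpl}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\con}[1]{\stackrel{#1}{\longleftrightarrow}}

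\begin{document}

\title[Conformal invariance of random currents]{Conformal invariance of random currents:\\ a first moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Xia that the single sourceless critical random current converges to a limit identifiable with the nested $\cle(3)$. The proof combines the convergence of Ising interfaces with a first moment bound, which we derive from scratch. It needs no arm estimate, no mixing property, and no theorem on boundary avoidance by double currents. It also gives their general stability theorem with one hypothesis removed.
\end{abstract}

\maketitle

\section{Introduction}

The interfaces of the critical planar Ising model have conformally invariant scaling limits. A single interface converges to $\mathrm{SLE}(3)$ \cite{CDHKS}, and the full collection converges to the nested conformal loop ensemble $\cle(3)$ \cite{BH}. The same question arises for the random current expansion of the model, surveyed in \cite{DC}. For the sum of two independent currents it was answered by Duminil-Copin, Lis and Qian \cite{DLQ1,DLQ2}.

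Chen and Xia \cite{CX} treated the single current. Its trace consists of the Ising interfaces together with independent Bernoulli edges, and they showed that these extra edges do not change the limit. Besides \cite{BH}, their proof rests on the theorem that large double current clusters stay away from a free boundary \cite[Theorem~1.2]{DLQ2}. It also uses a three-arm estimate to obtain continuity of crossing probabilities, and a peeling and concatenation of loops which requires adapting the proof in \cite{BH}. We know of no other earlier proof.

In this work we dispense with these three ingredients. The idea is as follows. The loops of $\cle(3)$ are disjoint. So two regions that no limiting loop joins are separated, on a fine lattice, by a large number of disjoint cutsets containing no interface edge. A first moment bound shows that a cluster of the current arrives at each cutset in $O(1)$ places. It therefore has a fair chance of being stopped at each of them, and is unlikely to pass them all.

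\subsection{Main results}

Let $D_\delta\subset\delta\Z^2$ approximate a Jordan domain $D$. Let $\eta_\delta$ be a random sourceless configuration on $D_\delta$, and let $\omega_\delta$ be its union with an independent Bernoulli percolation. As in \cite{CX}, we regard $\eta_\delta$ as an element of a space $\LL$ of loop collections, and $\omega_\delta$ as an element of a space $\HH$ which records the annuli that are crossed. The map $F:\LL\to\HH$ sends a collection of loops to the set of annuli crossed by one of them.

\begin{result}\label{rA}
Suppose that $\eta_\delta$ is Markovian and converges in distribution to $L$. Consider the number of places at which $\omega_\delta$ joins the bulk of a subdomain to its boundary. Suppose either that this number vanishes with high probability, or that it is tight, the Bernoulli parameters stay away from $1$, and the loops of $L$ are disjoint. Then $(\eta_\delta,\omega_\delta)$ converges in distribution to $(L,F(L))$.
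\end{result}

The precise statement is Theorem~\ref{t.A}. Its first alternative contains Result~A of \cite{CX} and shows that hypothesis (H1) there is unnecessary. We apply the second alternative to the Ising model at the critical inverse temperature $\beta$.

\begin{result}\label{rB}
Let $\eta_\delta$ be the critical Ising interface configuration, and let all Bernoulli parameters be at most $t^\star=1-\cosh^{-2}\beta$. Then $(\eta_\delta,\omega_\delta)$ converges in distribution to $(L,F(L))$, where $L$ is the nested $\cle(3)$. The limit $F(L)$ determines $L$ and is conformally invariant. This applies in particular to the trace of the sourceless random current.
\end{result}

This is the main theorem of \cite{CX}, stated precisely as Theorem~\ref{t.B} and Corollary~\ref{c.B} below. Apart from textbook facts, we use only the statement of \cite[Theorem~6]{BH} and the basic properties of $\cle(3)$.

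Several ideas are borrowed. The framework, the idea of exploring $\eta_\delta$ first, and the domination of $\omega_\delta$ by a double current come from \cite{CX}. The counting in Section~\ref{s.compare} is the classical argument that a branching process either dies or becomes large, used in percolation for instance in \cite{GM}. Wiring a box in order to compare double currents with harmonic functions follows \cite{DLQ2}. Inequality~\eqref{e.sub} is Smirnov's subharmonicity lemma \cite{Smi} with the boundary term of \cite{CS}, which was applied to boundary connections in \cite{DHN}. We prove it with disorder variables \cite{KC,CCK} and a variant of the nesting field of \cite{DL}. Our contribution is to run the counting argument along the level sets of the distance in which edges of $\eta_\delta$ are free, so that a first moment suffices.

\subsection{Outline}

Section~\ref{s.prelim} states the conditions, and Section~\ref{s.compare} contains the cutset argument. Section~\ref{s.top} describes the two topologies, and Section~\ref{s.id} proves Result~\ref{rA}. Section~\ref{s.app} proves the first moment bound and Result~\ref{rB}.

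\section{Preliminaries}\label{s.prelim}

\subsection{Definitions}

Fix a closed Jordan domain $D$. As in \cite{BH,CX}, let $D_\delta\subset\delta\Z^2$ be lattice domains bounded by simple loops which converge to $\partial D$ uniformly up to reparametrization.

A set of vertices of $\delta\Z^2$ is identified with the subgraph it induces. A \textbf{disc} is a finite connected set of vertices with connected complement. A \textbf{box} is a square $B=z+[-R,R]^2$, and $aB$ denotes $z+[-aR,aR]^2$. In discrete statements a box stands for the set of its vertices, and we assume $\delta\le R/2$.

A \textbf{configuration} is a set of edges, called open, which we also view as a subset of the plane. All other edges of $\delta\Z^2$ are closed. A configuration is \textbf{sourceless} if all its degrees are even. A \textbf{loop decomposition} of a sourceless configuration is a choice of one Euler circuit in each connected component.

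Let $\eta_\delta$ be a random sourceless configuration on $D_\delta$, with a loop decomposition $\eta^\lop_\delta$. Let $\bb_\delta$ contain each edge $e$ of $D_\delta$ with probability $t_{\delta,e}$, independently of the other edges and of $\eta_\delta$. Set
\[
\omega_\delta=\eta_\delta\cup\bb_\delta,\qquad \bar t=\sup_{\delta,e}t_{\delta,e}.
\]

\subsection{Conditions}

The first condition is the Markov property.
\begin{enumerate}[label={\rm(C\arabic*)},start=0]
\item\label{C0} For each disc $K\subset D_\delta$ there is a law $\P_K$ such that, given any sourceless value of $\eta_\delta$ on the edges not in $K$, the restriction of $\eta_\delta$ to $K$ has law $\P_K$.
\end{enumerate}
We let $\P_K$ also govern the independent Bernoulli edges in $K$. Given a box $B\subset K$, a \textbf{contact} is a lattice edge $vu$ such that $v\in K$, $u\notin K$, and $v$ is joined to $B$ by an $\omega_\delta$-open path in $K$. Let $N(K,B)$ be the number of contacts, and set
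\[
\theta_\delta(B,k)=\sup\big\{\P_K(N(K,B)>k):\ K\text{ is a disc},\ 4B\subset K\subset D_\delta\big\},
\]
with $\sup\emptyset=0$. We will assume one of the following two conditions.
\begin{enumerate}[label={\rm(C\arabic*)},start=1]
\item\label{C1} For every box $B$, we have $\lim_{\delta\to0}\theta_\delta(B,0)=0$.
\item\label{C2} We have $\bar t<1$ and, for every box $B$, $\lim_{k\to\infty}\limsup_{\delta\to0}\theta_\delta(B,k)=0$.
\end{enumerate}

Our discs are discs in the sense of \cite{CX}, so hypothesis (H0) there gives \ref{C0}. Hypothesis (H2) there concerns the $\P_K$-probability that $\omega_\delta$ joins $B$ to the $r$-neighborhood of $\partial K$. It asks that this probability vanish as $\delta\to0$ and then $r\to0$, uniformly over discs with $2B\subset K\not\subset3B$. This implies \ref{C1}.

\section{Comparison of connection probabilities}\label{s.compare}

Fix $\delta$ and drop it from the notation. Let $S$ be a connected set of vertices of $\delta\Z^2$ whose complement is contained in $D_\delta$. For a vertex or set of vertices $X$, let
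\[
T(X)=\text{the least number of $\eta$-closed edges on a lattice path from $S$ to $X$}.
\]

\begin{proposition}\label{p.cut}
Assume \ref{C0}. For every box $B$,
\begin{equation}\label{e.cut0}
\P\big(B\con{\omega}S,\ T(4B)\ge1\big)\le\theta(B,0).
\end{equation}
If $\bar t<1$, then for all integers $k,m\ge1$,
\begin{equation}\label{e.cut}
\P\big(B\con{\omega}S,\ T(4B)\ge m\big)\le\theta(B,k)+\frac1{m(1-\bar t\,)^k}.
\end{equation}
\end{proposition}

\begin{proof}
For $j\ge0$, let $U_j=\{v:T(v)\le j\}$. This set is connected and contains $S$, and every edge leaving it is $\eta$-closed. On the event $E_j=\{T(4B)>j\}$, let $K_j$ be the component of the complement of $U_j$ which contains $4B$, and put $N_j=N(K_j,B)$. The set $K_j$ is a disc, because every other component is adjacent to $U_j$.

The event $\{U_j=U\}$ depends only on the edges with an endpoint in $U$, since a path from $S$ can be stopped when it first leaves $U$. No such edge lies in $K_j$. Moreover, no $\eta$-open edge leaves $K_j$, so the part of $\eta$ outside $K_j$ is sourceless. By \ref{C0}, on $E_j$ the conditional law of the configuration in $K_j$ given $U_j$ is $\P_{K_j}$. Hence
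\begin{equation}\label{e.many}
\P(E_j,\ N_j>k)\le\theta(B,k),\qquad k\ge0.
\end{equation}
On $E_j$, a connection from $B$ to $S$ forces $N_j\ge1$. Taking $j=k=0$ gives \eqref{e.cut0}.

Let $W$ be the set of all vertices joined to $B$ by $\omega$. Condition on $\eta$ and on the restriction of $\bb$ to $K_j$. This determines the $N_j$ contacts. They are $\eta$-closed and their Bernoulli variables have not been revealed, so with probability at least $(1-\bar t\,)^{N_j}$ they are all $\omega$-closed. If this happens and $N_j\ge1$, then $W$ lies in $K_j$ and contains a neighbor of $U_j$, so $T(W)=j+1$. Thus
\begin{equation}\label{e.few}
\P(E_j,\ 1\le N_j\le k)\le(1-\bar t\,)^{-k}\,\P(T(W)=j+1).
\end{equation}
For each $j<m$, the left side of \eqref{e.cut} is at most the sum of the left sides of \eqref{e.many} and \eqref{e.few}. The events $\{T(W)=j+1\}$ are disjoint, so averaging over $j=0,\dots,m-1$ gives \eqref{e.cut}.
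\end{proof}

\section{Topologies}\label{s.top}

\subsection{Loop collections}

Let $\LL$ be the space of countable collections of nonconstant oriented loops in the plane in which, for each $\eps>0$, only finitely many loops have diameter at least $\eps$. The distance between two collections is the infimum of those $\eps$ for which there is a partial matching with the following properties: matched loops are within uniform distance $\eps$ up to reparametrization, and unmatched loops have diameter at most $2\eps$. This metric space is separable, and the loop space of \cite{CX} is a subspace of it.

Let $\LL^\good$ consist of the collections of disjoint simple loops in the interior of $D$ in which a loop is clockwise exactly when an even number of other loops surround it.

Say that $L\in\LL$ \textbf{links} two sets if they intersect or if some loop of $L$ meets both.

\begin{lemma}\label{l.chain}
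Let $L_n\to L$ in $\LL$, let $\eps_n\to0$ and $m\ge1$, and let $X$ be compact and $Y$ closed. Suppose that for infinitely many $n$ there is a sequence $X,C_n^1,\dots,C_n^m,Y$ in which each $C_n^i$ is a point or a loop of $L_n$, and consecutive sets are at distance at most $\eps_n$. If $m=1$, or if the loops of $L$ are disjoint, then $L$ links $X$ and $Y$.
\end{lemma}

\begin{proof}
Only finitely many loops of $L$ exceed any given diameter. So, along a subsequence, each $C_n^i$ converges in the Hausdorff metric to a point or to a loop of $L$. The union of the $m$ limits is connected and meets $X$ and $Y$. Under either assumption it is a single point or a single loop.
\end{proof}

The case $L_n=L$, $m=1$ shows that if $L$ does not link $X$ and $Y$, then it does not link their $\eps$-neighborhoods for small $\eps$.

\subsection{Crossings of annuli}

An \textbf{annulus} is an embedding $A:\mathbb S^1\times[0,1]\to D$, with inner boundary $\partial_0A$ and outer boundary $\partial_1A$. Annuli are compared by the uniform distance between their boundaries, up to reparametrization. A \textbf{crossing} of $A$ is a compact connected subset of $A$ meeting both boundaries, and a set \textbf{crosses} $A$ if it contains a crossing. A path crosses $A$ if and only if it meets both boundaries.

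Write $A'<A$ if each crossing of any annulus near $A$ contains a crossing of any annulus near $A'$. The space $\HH$, modeled in \cite{CX} on \cite{SS}, consists of the sets of annuli which are closed downwards for $<$. All we use about it is that its topology is generated by the sets
\begin{equation}\label{e.base}
\{\mathcal S:A\notin\mathcal S\}\qquad\text{and}\qquad\{\mathcal S:\mathcal S\cap\mathcal U\ne\emptyset\},
\end{equation}
where $A$ is an annulus and $\mathcal U$ is an open set of annuli.

For a configuration $\kappa$, let $\kappa^\cro\in\HH$ be the set of annuli that it crosses. For $L\in\LL$, let $F(L)\in\HH$ be the set of annuli crossed by some loop of $L$. The loops of $\eta_\delta^\lop$ trace the components of $\eta_\delta$, so
\begin{equation}\label{e.incl}
F(\eta^\lop_\delta)=\eta^\cro_\delta\subset\omega^\cro_\delta.
\end{equation}

\subsection{From loops to crossings}

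The next statement is from \cite{CX}. We include a short proof.

\begin{lemma}\label{l.F}
The map $F$ is continuous, and its restriction $\hat F:\LL^\good\to F(\LL^\good)$ is a bijection.
\end{lemma}

\begin{proof}
Let $L_n\to L$. If $A\notin F(L)$, then $A\notin F(L_n)$ for large $n$, by Lemma~\ref{l.chain} with $m=1$. Suppose next that $l\in L$ crosses some $A$ in an open set $\mathcal U$. For small $s>0$, the annulus $A'=A(\mathbb S^1\times[s,1-s])$ belongs to $\mathcal U$. The loop $l$ has a point strictly inside $\partial_0A'$ and a point strictly outside $\partial_1A'$, and so does every loop close to $l$. Hence $A'\in F(L_n)$ for large $n$. This proves continuity.

Let $L\in\LL^\good$. By Lemma~\ref{l.chain}, an interior point $z$ of $D$ lies on a loop of $L$ if and only if, for some $\rho>0$, the set $F(L)$ contains the annuli $\{y:r\le|y-z|\le\rho\}$ for all $r\in(0,\rho)$. So $F(L)$ determines the union of the loops. A compact interval has no nontrivial countable partition into closed sets \cite{Sie}, so the loops are the path components of this union. Their orientations are determined by their nesting.
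\end{proof}

\section{Identification of limits}\label{s.id}

\begin{theorem}\label{t.A}
Assume \ref{C0} and that $\eta_\delta^\lop$ converges in distribution in $\LL$ to some $L$. Assume also that either
\begin{enumerate}[label={\rm(\alph*)}]
\item \ref{C1} holds, or
\item \ref{C2} holds and the loops of $L$ are a.s.\ disjoint.
\end{enumerate}
Then $(\eta^\lop_\delta,\eta^\cro_\delta,\omega^\cro_\delta)$ converges in distribution in $\LL\times\HH\times\HH$ to $(L,F(L),F(L))$. If $L\in\LL^\good$ a.s., then the limit $\omega_0^\cro$ of $\omega_\delta^\cro$ satisfies $\omega_0^\cro=\hat F(L)$ and $\hat F^{-1}(\omega_0^\cro)=L$ a.s.
\end{theorem}

\begin{proof}
It suffices to prove convergence along a subsequence of any given sequence $\delta_n\to0$. Write $L_n=\eta^\lop_{\delta_n}$ and $\omega_n=\omega_{\delta_n}$. By Skorokhod's theorem we may assume that $L_n\to L$ a.s., and then sample $\omega_n$ from its conditional law given $L_n$.

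\emph{Step 1: countably many connection events.}
A \textbf{test pair} $(B,O)$ consists of a box $B$ with rational center and radius, and a connected union $O$ of closed squares of some grid $2^{-p}\Z^2$ whose complement is relatively compact in the interior of $D$. There are countably many test pairs. Fix one, and let $S_n$ be the set of corners of the faces of $\delta_n\Z^2$ that meet $O$. For large $n$, Section~\ref{s.compare} applies to $S_n$. Let $T_n$ be the corresponding function.

Let $\mathcal E$ be the event that $L$ does not link $4B$ and $O$. A lattice path with fewer than $m$ edges closed in $\eta_{\delta_n}$ is cut by these edges into at most $m$ pieces, and each piece is a vertex or lies in a loop of $L_n$. By Lemma~\ref{l.chain}, a.s.\ on $\mathcal E$ we have $T_n(4B)\ge m$ for all large $n$. This holds for $m=1$ in case (a), and for every $m$ in case (b). Apply \eqref{e.cut0} in case (a). In case (b), apply \eqref{e.cut} and send $n$, $m$ and $k$ to infinity in this order. In both cases,
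\[
\P\big(\mathcal E\cap\{B\con{\omega_n}S_n\}\big)\longrightarrow0.
\]
By the Borel--Cantelli lemma and a diagonal argument, we can pass to a subsequence along which, a.s., for every test pair,
\begin{equation}\label{e.as}
\text{$L$ does not link $4B$ and $O$}\ \Longrightarrow\ \text{$\omega_n$ does not join $B$ to $S_n$ for large $n$}.
\end{equation}

\emph{Step 2: almost sure convergence.}
Fix an outcome for which $L_n\to L$ and \eqref{e.as} holds. By Lemma~\ref{l.F} and \eqref{e.incl}, we have $\eta_{\delta_n}^\cro\to F(L)$. For the same reason, if $F(L)$ meets an open set $\mathcal U$, then so does $\omega_n^\cro$ for large $n$.

It remains to treat the first kind of set in \eqref{e.base}. Let $A\notin F(L)$, and let $Y$ be the closed exterior of $\partial_1A$. Then $L$ does not link $\partial_0A$ and $Y$, so for some $\eps>0$ it does not link their $\eps$-neighborhoods. Let $O$ be the union of the closed squares that meet $Y$ in a dyadic grid of mesh less than $\eps/2$. Cover $\partial_0A$ by the interiors of finitely many rational boxes $B$ such that $4B$ lies in the $\eps$-neighborhood of $\partial_0A$. Each $(B,O)$ is a test pair to which \eqref{e.as} applies. For large $n$, a crossing of $A$ by $\omega_n$ would join one of these boxes to $S_n$. Hence $A\notin\omega_n^\cro$ for large $n$.

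Thus $\omega_n^\cro\to F(L)$, and the triple converges a.s. The last assertion follows from Lemma~\ref{l.F}.
\end{proof}

\section{Application to the random current}\label{s.app}

\subsection{Setting and classical facts}\label{s.setting}

Let $\beta=\frac12\log(1+\sqrt2)$ and $x=\tanh\beta$, so that $\sinh2\beta=1$ and $\cosh2\beta=\sqrt2$.

A \textbf{current} $\bn$ on a finite multigraph $G$ assigns a nonnegative integer to each edge. Its weight is $w(\bn)=\prod_e\beta^{\bn_e}/\bn_e!$, and its \textbf{trace} is $\hat\bn=\{e:\bn_e>0\}$. Its source set $\partial\bn$ consists of the vertices at which the incident values have an odd sum. The \textbf{sourceless random current} has law proportional to $w$ on $\{\partial\bn=\emptyset\}$. Its odd edges form a sourceless configuration $\eta$ with law
\begin{equation}\label{e.law}
\P_G(\eta)=\frac{x^{|\eta|}}{Z(G)},\qquad Z(G)=\sum_{\eta\text{ sourceless}}x^{|\eta|}.
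\end{equation}
Given $\eta$, each remaining edge belongs to $\hat\bn$ independently with probability $t_{\mathrm c}=1-1/\cosh\beta$, as one sees from the product form of $w$ (see also \cite{ADTW}).

From now on $\eta_\delta$ has law $\P_{D_\delta}$, and we assume that
\begin{equation}\label{e.t}
\bar t\le t^\star=1-(1-t_{\mathrm c})^2=1-\cosh^{-2}\beta.
\end{equation}
Condition \ref{C0} holds with $\P_K$ given by \eqref{e.law}, because the weight is a product over edges. The union of two independent Bernoulli percolations with parameter $t_{\mathrm c}$ has parameter $t^\star$. So on any $G$, the configuration $\omega=\eta\cup\bb$ is stochastically dominated by the trace of the sum of two independent sourceless random currents.

We use two classical facts, for which see \cite{DC}. \emph{Griffiths' inequality} says that the expectation of a product of Ising spins is nondecreasing in the nonnegative couplings. In particular, it does not decrease when vertices are merged. The \emph{switching lemma} \cite{GHS} says that for vertices $v,g$ and bounded $\Phi$, writing $\bn=\bn^1+\bn^2$,
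\[
\sum_{\partial\bn^1=\partial\bn^2=\{v\}\triangle\{g\}}w(\bn^1)w(\bn^2)\Phi(\bn)
=\sum_{\partial\bn^1=\partial\bn^2=\emptyset}w(\bn^1)w(\bn^2)\Phi(\bn)\one\{v\con{\hat\bn}g\}.
\]

\subsection{Ising loops and their convergence}

By Kramers--Wannier duality, $\eta_\delta$ is the set of edges separating opposite spins in a critical Ising model on the faces of $D_\delta$, with $+$ spins outside. Orient each edge of $\eta_\delta$ so that it has $+$ on its left. An \textbf{Ising loop} is a closed path along these oriented edges which repeats no edge. It is \textbf{leftmost} if it turns left at every vertex of degree four in $\eta_\delta$. The leftmost loops partition the edges of $\eta_\delta$.

Let $L^{\cle(3)}$ be the nested $\cle(3)$ in $D$. It belongs to $\LL^\good$ a.s., and its law is conformally invariant \cite{SW}.

\begin{theorem}[{\cite[Theorem~6]{BH}}]\label{t.BH}
As $\delta\to0$, the collection of leftmost loops converges in distribution in $\LL$ to $L^{\cle(3)}$. Moreover, for each $\eps>0$, with probability tending to one, every Ising loop of diameter greater than $\eps$ is within uniform distance $\eps$ of a leftmost loop, up to reparametrization.
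\end{theorem}

Each vertex has as many incoming as outgoing edges, so each component of $\eta_\delta$ has an Euler circuit which is an Ising loop. Let $\eta^\lop_\delta$ be \emph{any} choice of such circuits. The decomposition constructed in \cite{CX} is one of these choices.

\begin{lemma}\label{l.loops}
As $\delta\to0$, $\eta_\delta^\lop$ converges in distribution in $\LL$ to $L^{\cle(3)}$.
\end{lemma}

\begin{proof}
Write $L=L^{\cle(3)}$. Along a subsequence of any sequence $\delta_n\to0$, we may assume that a.s.\ the leftmost loops converge to $L$ and, for each $\eps$, the second assertion of Theorem~\ref{t.BH} holds for large $n$. For $l\in L$ and large $n$, let $\lambda_n(l)$ be the leftmost loop matched with $l$, and let $\gamma_n(l)\in\eta_{\delta_n}^\lop$ be the circuit containing it. Any sequence of leftmost loops with diameters bounded below coincides, along a subsequence, with $\lambda_n(l)$ for a fixed $l$.

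We claim that if circuits $\gamma_n\in\eta^\lop_{\delta_n}$, given for infinitely many $n$, have diameters bounded below, then along a subsequence $\gamma_n=\gamma_n(l)\to l$ for some $l\in L$. Indeed, $\gamma_n$ is within $o(1)$ of a leftmost loop, so along a subsequence $\gamma_n\to l$ for some $l\in L$. Fix a point $z$ strictly inside $l$. For large $n$, the winding number of $\gamma_n$ around $z$ is $\pm1$. It is the sum of the winding numbers of the leftmost loops contained in $\gamma_n$. One of these therefore winds around $z$, and so has diameter at least $\operatorname{dist}(z,\gamma_n)$. Along a further subsequence, this loop is $\lambda_n(l')$ for a fixed $l'$. In the limit $l'\subset l$, so $l'=l$ by disjointness. This proves the claim.

Apply the claim to any subsequence of $\gamma_n(l_0)$, where $l_0\in L$. The limit contains $l_0$ and so equals $l_0$. Hence $\gamma_n(l_0)\to l_0$. Given $\eps>0$, pair each $l\in L$ of diameter at least $\eps$ with $\gamma_n(l)$. For large $n$ this is a matching, and by the claim every unmatched circuit has diameter less than $\eps$. Thus $\eta^\lop_{\delta_n}\to L$ a.s.
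\end{proof}

\subsection{Proof of Result~\ref{rB}}

\subsubsection{Verification of \ref{C2}}

By Markov's inequality, the following bound is enough.

\begin{proposition}\label{p.moment}
There is an absolute constant $C$ such that, under \eqref{e.t}, we have $\E_K[N(K,B)]\le C$ for every box $B$ and every disc $K\supset4B$.
\end{proposition}

\begin{proof}
Shrink the lattice rectangle $B$ to a single vertex $g$, discarding the edges inside it. This turns $\delta\Z^2$ into a plane multigraph $\mathbb L$, and $K$ into a subgraph $K/B$. Let $\bn$ be the sum of two independent sourceless random currents on $K/B$, extended by zero to $\mathbb L$, with law $\mathbf P$ and expectation $\mathbf E$. Let $\CC$ be the set of vertices joined to $g$ by $\hat\bn$. For $v\in K$, let $d_v$ be the number of neighbors of $v$ outside $K$.

\emph{Step 1: wiring the box.}
We show that
\begin{equation}\label{e.wire}
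\E_K[N(K,B)]\le\sum_{v\in K\setminus B}d_v\,\mathbf P(v\in\CC).
\end{equation}
Let $G$ be $K$ or $K/B$, and let $v\in V\subset K\setminus B$. The $\omega$-cluster of $v$ has vertex set $V$ exactly when $\omega$ connects $V$ and all edges leaving $V$ are closed. In that case $\eta$ is sourceless on $V$ and on $G\setminus V$ separately. So this event has $\P_G$-probability $c(V)Z(G\setminus V)/Z(G)$, with the same factor $c(V)$ for both graphs. Now $Z(G)$ is the average of $\prod_{uu'}(1+x\sigma_u\sigma_{u'})$ over all spin configurations, where the product runs over the edges of $G$. Therefore
\[
\frac{Z(G)}{Z(G\setminus V)}=\Big\langle\prod_{uu'\text{ meeting }V}(1+x\sigma_u\sigma_{u'})\Big\rangle,
\]
with the expectation taken in the Ising model on $G$ with the edges meeting $V$ deleted. By Griffiths' inequality, this ratio is at least as large for $K/B$ as for $K$. Summing over $V$, taking complements, and using the domination from Section~\ref{s.setting}, we get
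\[
\P_K(v\con{\omega}B)\le\P_{K/B}(v\con{\omega}g)\le\mathbf P(v\in\CC).
\]
This gives \eqref{e.wire}.

\emph{Step 2: a bounded function.}
Since $\bn$ has no sources, there is a function $\tau=\pm1$ on the faces of $\mathbb L$ which equals $1$ far away and changes sign exactly across the edges where $\bn$ is odd. The complement of $K$ is connected, so $\tau=1$ on every face with a corner outside $K$.

Let $Q$ be a component of $\mathbb L\setminus\CC$. Both $Q$ and its complement are connected, so the edges between them are dual to a cycle. These edges carry no current, so $\tau$ takes a single value $\tau_Q$ on the faces bordering them. Put $h=-\tau_Q$ on each $Q$ and $h=0$ on $\CC$. Then $H=\mathbf E[h]$ satisfies $|H|\le1$ and, for every edge $vu$ and each face $f$ bordering it,
\begin{equation}\label{e.H}
H(u)-H(v)=\mathbf E[\tau(f)\one_{u\in\CC}]-\mathbf E[\tau(f)\one_{v\in\CC}].
\end{equation}

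From now on $\langle\cdot\rangle$ is the Ising expectation on $K/B$ with $\sigma_g=1$. Take a dual path from a distant face to $f$ which repeats no edge. Let $\mu$ be the product of $e^{-2\beta\sigma_u\sigma_{u'}}$ over the edges $uu'$ of $K/B$ that it crosses. Inserting $\mu$ changes $\beta$ to $-\beta$ on these edges. In the expansion of $\langle\sigma_v\mu\rangle$ in currents, this multiplies each weight by $-1$ to the power of the total current on these edges. The switching lemma therefore gives
\begin{equation}\label{e.square}
\langle\sigma_v\mu\rangle^2=\mathbf E[\tau(f)\one_{v\in\CC}],\qquad v\in K/B.
\end{equation}

\emph{Step 3: subharmonicity.}
Let $\Delta H(v)=\sum_u(H(u)-H(v))$, where the sum runs over the edges $vu$ of $K/B$. We show that
\begin{equation}\label{e.sub}
\Delta H(v)\ge(2\sqrt2-2)\,d_v\,\mathbf P(v\in\CC),\qquad v\in K\setminus2B.
\end{equation}
Take a simple dual path from a distant face, stopped when it first reaches a face $f_0$ at $v$. Continue it once around $v$, crossing the lattice edges $vu_1,\dots,vu_4$ and visiting the faces $f_1,f_2,f_3,f_4=f_0$. Let $\mu_i$ correspond to the path up to $f_i$, and put $a_i=\langle\sigma_v\mu_i\rangle$. The change of variable $\sigma_v\mapsto-\sigma_v$ shows that $a_4=-a_0$. Consequently the numbers $q_i=a_{i-1}^2+a_i^2-2\sqrt2\,a_{i-1}a_i$ satisfy
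\[
q_1+q_2+q_3+q_4=(\sqrt2a_1-a_0-a_2)^2+(\sqrt2a_3+a_0-a_2)^2\ge0.
\]
If $u_i\in K$, then $\mu_i=\mu_{i-1}(\sqrt2-\sigma_v\sigma_{u_i})$, so $\langle\sigma_{u_i}\mu_{i-1}\rangle=\sqrt2a_{i-1}-a_i$. By \eqref{e.H} and \eqref{e.square},
\[
H(u_i)-H(v)=(\sqrt2a_{i-1}-a_i)^2-a_{i-1}^2=q_i.
\]
If $u_i\notin K$, then $a_i=a_{i-1}$ and $\tau(f_{i-1})=1$, so $q_i=-(2\sqrt2-2)\mathbf P(v\in\CC)$ by \eqref{e.square}. Summing over $i$ proves \eqref{e.sub}.

\emph{Step 4: summation by parts.}
Let $R$ be the radius of $B$. Choose a smooth function $\chi\ge0$ which equals $0$ on $2B$ and $1$ outside $3B$, with second derivatives $O(R^{-2})$, and put $\chi(g)=0$. Since $4B\subset K$, we have $\chi=1$ at both ends of every edge leaving $K$. Hence $\Delta\chi$ is $O(\delta^2/R^2)$ and vanishes outside $4B$, which has $O(R^2/\delta^2)$ vertices. By \eqref{e.sub}, the symmetry of $\Delta$, and $|H|\le1$,
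\[
(2\sqrt2-2)\sum_vd_v\,\mathbf P(v\in\CC)\le\sum_v\chi(v)\Delta H(v)=\sum_vH(v)\Delta\chi(v)=O(1).
\]
Together with \eqref{e.wire}, this completes the proof.
\end{proof}

\subsubsection{The main theorem}

A random element of $\HH$ is \textbf{conformally invariant} if, for every conformal automorphism $\varphi$ of $D$, its law is preserved when each annulus $A$ is replaced by $\varphi\circ A$.

\begin{theorem}\label{t.B}
Let $\eta_\delta$ have the law \eqref{e.law} on $D_\delta$, and let $\omega_\delta=\eta_\delta\cup\bb_\delta$ with arbitrary parameters $t_{\delta,e}\in[0,t^\star]$. Then, as $\delta\to0$, the pair $(\eta_\delta^\lop,\omega_\delta^\cro)$ converges in distribution in $\LL\times\HH$ to $(L^{\cle(3)},\omega_0^\cro)$, where a.s.
\[
\omega_0^\cro=\hat F(L^{\cle(3)})\qquad\text{and}\qquad\hat F^{-1}(\omega_0^\cro)=L^{\cle(3)}.
\]
The limit $\omega_0^\cro$ is conformally invariant.
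\end{theorem}

\begin{proof}
Condition \ref{C0} was checked in Section~\ref{s.setting}. Proposition~\ref{p.moment} gives $\theta_\delta(B,k)\le C/k$, and $t^\star<1$, so \ref{C2} holds. By Lemma~\ref{l.loops}, case (b) of Theorem~\ref{t.A} applies. Conformal invariance passes from $L^{\cle(3)}$ to $\omega_0^\cro$ because $F(\varphi(L))=\{\varphi\circ A:A\in F(L)\}$.
\end{proof}

Taking every $t_{\delta,e}$ equal to $t_{\mathrm c}<t^\star$ gives the result for currents.

\begin{corollary}\label{c.B}
Let $\bn_\delta$ be the critical sourceless random current on $D_\delta$, and let $\eta_\delta$ be its set of odd edges. The conclusions of Theorem~\ref{t.B} hold with $\hat\bn_\delta$ in place of $\omega_\delta$.
\end{corollary}

\end{document}
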